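\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\bR{{\mathbb R}}
\newcommand\bE{{\mathbb E}}
\newcommand\ve{{\varepsilon}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Isothermal limit from the balance of momentum]
{The isothermal hydrodynamic limit in a temperature gradient
from the balance of momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of anharmonic oscillators is pinned at one end, pulled at the
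other by a time-dependent force, and coupled to Langevin thermostats whose
temperature varies along the chain. Letizia and Olla derived a non-linear
diffusion equation for its strain, by combining entropic hypocoercivity with
the one-block and two-blocks estimates. We give a short self-contained proof
of their theorem that needs none of these tools. The balance of momentum,
tested against a suitable function of the positions, yields in one step local
equilibrium, the boundary value of the tension and its regularity.
A monotonicity argument then gives the convergence. The class of potentials is
unchanged, and no assumption on the initial Fisher information is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If one changes the force that pulls a chain of oscillators in a heat bath, the
chain relaxes to a new length. The bath damps the velocities in a time of
order one, but in a chain of $n$ particles the strain needs a time of order
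$n^2$ to spread. On this scale the strain profile solves a non-linear
diffusion equation, which describes an irreversible isothermal transformation.
For a bath at uniform temperature the equation was derived by Olla
\cite{Olla}, with the relative entropy method of Yau \cite{Yau}.

Letizia and Olla \cite{LO} obtained it for a bath whose temperature varies
along the chain; the corresponding quasi-static regime is studied in
\cite{DO}. In this situation heat flows through the system even in the
stationary state, and the resulting production of entropy is an obstacle to
Yau's method. The purpose of this article is to give a simpler proof of the
main theorem of \cite{LO}.

The difficulty is that the noise acts only on the velocities. The entropy
therefore controls the Fisher information in the velocities, whereas the
method of Guo, Papanicolaou and Varadhan \cite{GPV} requires the one in the
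positions. For interacting Ornstein--Uhlenbeck particles Olla and Varadhan
\cite{OV} got around this with Young measures, but, as explained in \cite{LO},
their argument needs moment bounds that are not available for the chain. The
proof in \cite{LO}, which is the only one we know of, recovers the Fisher
information in the positions by a hypocoercive computation inspired by
\cite{Vhypo}, and then appeals to the one-block and two-blocks estimates of
\cite{GPV}. Separate arguments deal with the boundary terms, the regularity of
the limit and the tightness of the trajectories.

Here we never estimate the Fisher information in the positions, and we
introduce no blocks. Let $r_i$, $p_i$ and $\beta_i^{-1}$ be the interparticle
distances, the velocities and the temperatures, and let $V$, $\gamma$ and
$\bar\tau$ be the potential, the friction and the applied force. Given a test
function $a(x,r)$, we apply the generator to
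\[
  \sum_{i=1}^n p_iA_i,\qquad A_i=\frac1n\sum_{j\le i}a(j/n,r_j).
\]
The bound on the velocities alone shows that, on average,
\begin{equation}\label{eq:idea}
  \frac1n\sum_{i=1}^n\Big[(\bar\tau-V'(r_i))\,a(i/n,r_i)
  +\beta_i^{-1}\partial_ra(i/n,r_i)\Big]\approx\gamma\sum_{i=1}^np_iA_i,
\end{equation}
and that in the limit $\gamma np_i$ can be replaced by a square integrable
field $v(x)$. Put $\sigma(x)=\bar\tau-\int_x^1v$. Then \eqref{eq:idea} says
that the empirical distribution of the $r_i$ near $x$ gives mean zero to
$(\sigma-V')a+\beta^{-1}\partial_ra$ for all $a$, and this characterizes the
Gibbs measure of tension $\sigma(x)$. By construction $\sigma\in H^1$ and
$\sigma(1)=\bar\tau$. So one computation gives local equilibrium, regularity
and the boundary condition, without the equivalence of ensembles. To conclude,
we apply to two independent chains the monotonicity inequality that gives
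uniqueness for the macroscopic equation. This makes tightness in path space
unnecessary.

Several ingredients are borrowed. The entropy bounds, the use of the variables
$\gamma q_i+p_i$ and the uniqueness argument in $H^{-1}$ are those of
\cite{LO}; we prove them again in the form we need. Closing the balance of
momentum by means of the entropy dissipation is classical in diffusive limits
of kinetic equations in fixed dimension \cite{PS}. In that setting the dual
form of the Fisher information is used in \cite{DLPS}, and test functions
essentially linear in the velocity are used in \cite{AAMN} to control position
gradients in a weak norm. Recognizing a measure from an integration by parts
formula is the starting point of Stein's method \cite{Stein}, and the Riesz
theorem is the usual way to obtain energy estimates \cite[Chapter 5]{KL}. The
$H^{-1}$ norm was used at the microscopic level, in place of the two-blocks
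estimate, by Funaki and Spohn \cite{FS}. What we believe to be new is the
derivation of local equilibrium, directly at the macroscopic scale, from
\eqref{eq:idea}.

Section \ref{sec:model} describes the model and states the theorem. The
entropy bounds are in Section \ref{sec:entropy}. Section \ref{sec:limit} turns
\eqref{eq:idea} into a proof of local equilibrium, and Section \ref{sec:conv}
deduces the hydrodynamic limit. Two short appendices contain the uniqueness of
weak solutions and the justification of the entropy balance for non-smooth
initial data.

\section{The dynamics and the results}
\label{sec:model}

A configuration is a point $z=(r_1,\dots,r_n,p_1,\dots,p_n)$ of $\bR^{2n}$.
Particle $i$ has velocity $p_i$ and position $q_i=r_1+\dots+r_i$, and
$q_0=p_0=0$. As in \cite{LO}, the potential $V$ is smooth and positive, and
\begin{equation}\label{eq:V}
  \lim_{|r|\to\infty}\frac{V(r)}{|r|}=\infty,\qquad
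  \sup_r|V''(r)|<\infty,\qquad V'(r)^2\le C_1(1+V(r)).
\end{equation}
It need not be convex. The energy is $\cH=\sum_{i=1}^n\cE_i$, where
$\cE_i=p_i^2/2+V(r_i)$.

Let $\gamma>0$, let $\beta:[0,1]\to(0,\infty)$ be smooth, and put
$\beta_i=\beta(i/n)$. The applied tension $\bar\tau(t)$ is a locally Lipschitz
function of the macroscopic time. With the convention that $V'(r_{n+1})$
stands for $\bar\tau(t)$, the dynamics is, for $i=1,\dots,n$,
\begin{equation}\label{eq:sde}
\begin{cases}
  dr_i=n^2(p_i-p_{i-1})\,dt,\\
  dp_i=n^2\big(V'(r_{i+1})-V'(r_i)-\gamma p_i\big)\,dt
       +n\sqrt{2\gamma\beta_i^{-1}}\,dw_i,
\end{cases}
\end{equation}
where $w$ is a standard Wiener process in $\bR^n$. The coefficients are
globally Lipschitz in $z$. Setting
$\partial_{q_i}=\partial_{r_i}-\partial_{r_{i+1}}$ for $i<n$ and
$\partial_{q_n}=\partial_{r_n}$, the generator at time $t$ reads
\[
  \cL_n=n^2\sum_{i=1}^n\Big[p_i\partial_{q_i}
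  +\big(V'(r_{i+1})-V'(r_i)-\gamma p_i\big)\partial_{p_i}
  +\gamma\beta_i^{-1}\partial_{p_i}^2\Big].
\]

\subsection{Gibbs measures}
For constants $\tau\in\bR$ and $\beta>0$, let
\[
  \cG(\tau,\beta)=\log\iint e^{-\beta(p^2/2+V(r)-\tau r)}\,dr\,dp,
\]
and let $\mu_{\tau,\beta}$ be the probability measure on $\bR$ with density
proportional to $e^{-\beta(V(r)-\tau r)}$. An integration by parts gives
\begin{equation}\label{eq:force}
  \int V'\,d\mu_{\tau,\beta}=\tau .
\end{equation}
The mean $\mathfrak r(\tau,\beta)=\beta^{-1}\partial_\tau\cG(\tau,\beta)$ of
$\mu_{\tau,\beta}$ is a strictly increasing function of $\tau$, from $\bR$
onto $\bR$. Its inverse $\bm\tau(\cdot,\beta)$ is the equilibrium tension,
that is, the derivative of the free energy. The reference measure for the
chain is
\[
  d\nu^n=\prod_{i=1}^ne^{-\beta_i\cE_i-\cG(0,\beta_i)}\,dr_i\,dp_i .
\]

\subsection{The hydrodynamic limit}
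The macroscopic equation is
\begin{equation}\label{eq:hydro}
\begin{cases}
  \partial_tr=\gamma^{-1}\partial_x^2\,\bm\tau(r,\beta(x)),
  \qquad x\in[0,1],\\
  \partial_x\bm\tau(r,\beta(x))|_{x=0}=0,\qquad
  \bm\tau(r,\beta(x))|_{x=1}=\bar\tau(t),\\
  r(x,0)=r_0(x),
\end{cases}
\end{equation}
with $r_0\in L^1(0,1)$. A \emph{weak solution} is a measurable function
$r(x,t)$ such that, for every $t\ge0$, $r(\cdot,t)$ is integrable on $[0,1]$,
$\bm\tau(r,\beta)$ is integrable on $[0,1]\times[0,t]$, and
\begin{multline}\label{eq:weak}
  \int_0^1G(x)\big(r(x,t)-r_0(x)\big)\,dx\\
  =\frac1\gamma\int_0^t\Big[\int_0^1G''(x)\,\bm\tau(r(x,s),\beta(x))\,dx
   -G'(1)\bar\tau(s)\Big]ds
\end{multline}
for all smooth $G$ with $G(1)=G'(0)=0$. We consider solutions that satisfy
\begin{equation}\label{eq:reg}
  \int_0^t\!\!\int_0^1\big(\partial_x\bm\tau(r(x,s),\beta(x))\big)^2
  \,dx\,ds<\infty\qquad\text{for all }t>0 .
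\end{equation}

The initial distribution of the chain is $f_0^n\,d\nu^n$. We suppose that
\begin{equation}\label{eq:H0}
  H_n(0):=\int f_0^n\log f_0^n\,d\nu^n\le C_0n,
\end{equation}
and that, for every continuous $G$ with compact support in $(0,1)$,
\begin{equation}\label{eq:init}
  \lim_{n\to\infty}\bE\,\Big|\frac1n\sum_{i=1}^nG(i/n)\,r_i(0)
  -\int_0^1G(x)\,r_0(x)\,dx\Big|=0 .
\end{equation}

\begin{thm}\label{thm:main}
Under \eqref{eq:V}, \eqref{eq:H0} and \eqref{eq:init}, equation
\eqref{eq:hydro} has exactly one weak solution $r(x,t)$ with the property
\eqref{eq:reg}. For every $t\ge0$ and every $G\in\cC([0,1])$,
\begin{equation}\label{eq:main}
  \lim_{n\to\infty}\bE\,\Big|\frac1n\sum_{i=1}^nG(i/n)\,r_i(t)
  -\int_0^1G(x)\,r(x,t)\,dx\Big|=0 .
\end{equation}
\end{thm}

This is Theorem 2.1 of \cite{LO}, without the hypothesis made there on the
Fisher information of $f_0^n$ along the fields
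$\partial_{p_i}+\partial_{q_i}$.

From now on we fix $T>0$ and take $t\in[0,T]$. The letter $C$ denotes constants
that depend only on $T,V,\beta,\gamma,\bar\tau$ and $C_0$. The constants
implied by $O(\cdot)$ may also depend on the test functions, but not on $n$,
on the time or on the configuration.

\section{Entropy bounds}
\label{sec:entropy}

For a vector field $\psi:[0,T]\times\bR^{2n}\to\bR^n$ we write
\[
  \delta\psi=\sum_{i=1}^n\big(p_i\psi_i-\beta_i^{-1}\partial_{p_i}\psi_i\big),
  \qquad \|\psi\|^2=\int_0^T\bE\,|\psi(t,z_t)|^2\,dt,
\]
where $|\cdot|$ is the Euclidean norm. If the velocities were Maxwellian and
independent of the positions, $\delta\psi$ would have mean zero. The estimate
\eqref{eq:fisher} below says that this is almost true. It is a dual form of
the bound $C/n$ on the time integral of the Fisher information in the
velocities.

\begin{prop}\label{prop:entropy}
For all $t\le T$,
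\begin{equation}\label{eq:energy}
  \bE\,\frac1n\sum_{i=1}^n
  \big(p_i^2+V(r_i)+V'(r_i)^2+|r_i|\big)(t)\le C .
\end{equation}
Let $\psi=\phi+Mp$, where the vector $\phi$ and the matrix $M$ are bounded
smooth functions of $(t,r_1,\dots,r_n)$. Then
\begin{equation}\label{eq:fisher}
  \Big|\int_0^T\bE\,\delta\psi\,dt\Big|\le\frac C{\sqrt n}\,\|\psi\| .
\end{equation}
If $\sum_{i,j}M_{ij}^2\le1$ everywhere, then
\begin{equation}\label{eq:quad}
  \Big|\int_0^T\bE\Big[p\cdot Mp-\sum_{i=1}^n\beta_i^{-1}M_{ii}\Big]dt\Big|
  \le\frac C{\sqrt n}.
\end{equation}
\end{prop}

\begin{proof}
By the entropy inequality,
\[
  \frac12\,\bE\sum_i\beta_i\cE_i(0)\le H_n(0)
  +\sum_i\big(\cG(0,\beta_i/2)-\cG(0,\beta_i)\big)\le Cn .
\]
Moreover
$\cL_n\cH=n^2\bar\tau p_n+\gamma n^2\sum_i(\beta_i^{-1}-p_i^2)\le Cn^3$. So
$\bE\cH(z_t)$ is bounded on $[0,T]$ for each $n$, which justifies taking
expectations below.

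Let $g_0$ be the Lebesgue density of $z_0$. By \eqref{eq:H0},
$\bE\log g_0(z_0)\le Cn$. We use the balance of entropy in the form
\begin{equation}\label{eq:balance}
  \gamma n^2\int_0^t\bE\sum_i\big(2\partial_{p_i}u_i-\beta_iu_i^2-1\big)\,ds
  \le\bE\log g_0(z_0)-\bE\log g(z_t),
\end{equation}
for a vector field $u(s,z)$ and a probability density $g$ on $\bR^{2n}$. The
precise statement and its proof are in Appendix B.

Consider the weighted enthalpy $K_t=\sum_i\beta_i(\cE_i-\bar\tau(t)r_i)$. By
\eqref{eq:V}, $C^{-1}\cH-Cn\le K_t\le C(\cH+n)$. A summation by parts gives
\begin{equation}\label{eq:K}
  (\partial_t+\cL_n)K_t=\gamma n^2\sum_i\big(1-\beta_ip_i^2+2p_ih_i\big)
  -\bar\tau'(t)\sum_i\beta_ir_i,
\end{equation}
where $h_i=(2\gamma)^{-1}(\beta_i-\beta_{i+1})(V'(r_{i+1})-\bar\tau(t))$ for
$i<n$, and $h_n=0$. Since $|\beta_i-\beta_{i+1}|\le C/n$, we have
$n^2|h|^2+\sum_i|r_i|\le C(\cH+n)$.

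In \eqref{eq:balance} choose $g$ proportional to $e^{-K_t/2}$, so that the
right hand side is at most $Cn+\frac12\bE K_t(z_t)$. Choose
$u_i=p_i-\beta_i^{-1}(h_i+\psi_i)$, so that the sum on the left equals
\[
  \sum_i\big(1-\beta_ip_i^2+2p_ih_i\big)+2\,\delta\psi
  -\sum_i\beta_i^{-1}(h_i+\psi_i)^2 .
\]
The first of these three terms is computed from \eqref{eq:K} and It\^o's
formula. As $\bE K_0(z_0)\le Cn$, we obtain
\begin{equation}\label{eq:gronwall}
  \frac12\,\bE K_t(z_t)+2\gamma n^2\int_0^t\bE\,\delta\psi\,ds
  \le Cn+C\int_0^t\bE\cH(z_s)\,ds+Cn^2\|\psi\|^2 .
\end{equation}
For $\psi=0$, Gronwall's lemma gives $\bE\cH(z_t)\le Cn$, and
\eqref{eq:energy} follows by \eqref{eq:V}. Now \eqref{eq:gronwall} gives
$\int_0^T\bE\,\delta\psi\,dt\le C/n+C\|\psi\|^2$. Replacing $\psi$ by
$\lambda\psi$ and optimizing over $\lambda\in\bR$ proves \eqref{eq:fisher}.

Finally, suppose that $\sum_{i,j}M_{ij}^2\le1$. The field $\psi=M^{\top}Mp$
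satisfies $|\psi|\le|p|$, hence $\|\psi\|\le C\sqrt n$, and
$\delta\psi\ge|Mp|^2-C$. So \eqref{eq:fisher} gives $\|Mp\|^2\le C$. A second
application of \eqref{eq:fisher}, to $\psi=Mp$, gives \eqref{eq:quad}.
\end{proof}

\section{Characterization of the limit points}
\label{sec:limit}

Let $\cM$ be the set of probability measures $m=dx\,m_x(dr)$ on
$[0,1]\times\bR$ with Lebesgue first marginal and finite first moment. We write
$\la m,a\ra$ for the integral of a function $a(x,r)$. With the Wasserstein
distance $W_1$, $\cM$ is a Polish space, in which convergence means
convergence of $\la m,a\ra$ for all continuous $a$ of at most linear growth
\cite[Theorems 6.9 and 6.18]{Vot}. This includes $G(x)r$ and $G(x)V'(r)$ for
continuous $G$. Since $V$ is superlinear, the sets $\{m:\la m,V\ra\le c\}$ are
compact. To each $m\in\cM$ we associate the profiles of strain and tension
\[
  \rho_m(x)=\int r\,m_x(dr),\qquad\sigma_m(x)=\bm\tau(\rho_m(x),\beta(x)).
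\]

The empirical measure of the chain is
\[
  m_t^n=dx\,\delta_{r_{\lceil nx\rceil}(t)}(dr)\in\cM .
\]
Let $Q_n$ be the measure of mass $T$ on $[0,T]\times\cM$ defined by
\[
  \int F\,dQ_n=\int_0^T\bE\,F(t,m_t^n)\,dt .
\]
The sequence $Q_n$ is tight, because $\bE\la m_t^n,V\ra\le C$.

\begin{prop}\label{prop:le}
Let $Q$ be a limit point of $Q_n$. For $Q$-almost every $(t,m)$,
\begin{equation}\label{eq:le}
  m_x=\mu_{\sigma_m(x),\beta(x)}\ \text{ for a.e. }x,\qquad
  \sigma_m\in H^1(0,1),\qquad\sigma_m(1)=\bar\tau(t).
\end{equation}
Moreover $\int\|\sigma_m'\|_{L^2}^2\,dQ\le C$.
\end{prop}

\begin{proof}
For $a\in\cD:=\cC_c^\infty([0,1]\times\bR)$ define
\begin{align*}
  \Gamma_a(t,m)&=\big\la m,\ (\bar\tau(t)-V')\,a+\beta^{-1}\partial_ra\big\ra,\\
  A_a(m,x)&=\int_0^xdy\int a(y,r)\,m_y(dr).
\end{align*}
Both functions are bounded and continuous, and $A_a$ is Lipschitz in $x$,
uniformly in $m$. Call $F(t,m)$ a \emph{cylinder function} if it is a smooth
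function of $t$ and of finitely many variables $\la m,b\ra$ with $b\in\cD$.

\smallskip
\emph{Step 1: the balance of momentum.}
Fix $a\in\cD$ and a cylinder function $F$. Evaluated at the empirical measure
$m^n$, the quantities $F$ and $A_i=A_a(m^n,i/n)$ are bounded smooth functions
of $(t,r_1,\dots,r_n)$. They satisfy $A_0=0$, $\partial_tF=O(1)$ and
\begin{equation}\label{eq:small}
  |\partial_{r_j}F|+|\partial_{r_j}A_i|+|A_i-A_{i-1}|=O(1/n),
  \qquad 1\le i,j\le n.
\end{equation}
Put $\phi_i=FA_i$. We claim that
\begin{equation}\label{eq:key}
  \int F\,\Gamma_a\,dQ_n=\gamma\int_0^T\bE[p\cdot\phi]\,dt+O(n^{-1/2}).
\end{equation}
With $M_{ij}=\partial_{q_j}\phi_i$, we have
\begin{equation}\label{eq:virial}
  n^{-2}\cL_n(p\cdot\phi)=\sum_i\big(V'(r_{i+1})-V'(r_i)\big)\phi_i
  +p\cdot Mp-\gamma\,p\cdot\phi .
\end{equation}
Take expectations and integrate over $[0,T]$. By It\^o's formula the left hand
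side contributes $O(1/n)$, since $\bE|p\cdot\phi|$ and
$\bE|p\cdot\partial_t\phi|$ are $O(n)$ by \eqref{eq:energy}. After a summation
by parts, the first term on the right is
\[
  F\sum_i\big(\bar\tau(t)-V'(r_i)\big)(A_i-A_{i-1})
  =F\,\big\la m^n,(\bar\tau(t)-V')\,a\big\ra .
\]
By \eqref{eq:small}, $\sum_{i,j}M_{ij}^2=O(1)$. So \eqref{eq:quad} allows us to
replace $p\cdot Mp$, with an error $O(n^{-1/2})$, by
\[
  \sum_i\beta_i^{-1}M_{ii}=F\sum_i\beta_i^{-1}\partial_{r_i}A_i
  +\sum_i\big(\beta_i^{-1}A_i-\beta_{i-1}^{-1}A_{i-1}\big)\partial_{r_i}F .
\]
Here we used that $A_i$ does not depend on $r_{i+1}$, and we summed by parts
the terms containing $\partial_{q_i}F$. The last sum is $O(1/n)$ by
\eqref{eq:small}. Since
$\partial_{r_i}A_i=\int_{(i-1)/n}^{i/n}\partial_ra(x,r_i)\,dx$, the preceding
term is $F\la m^n,\beta^{-1}\partial_ra\ra+O(1/n)$. This proves
\eqref{eq:key}.

\smallskip
\emph{Step 2: the velocity field.}
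Consider a finite sum
\[
  W(t,m,x)=\sum_kF_k(t,m)\,A_{a_k}(m,x),
\]
with $F_k$ cylinder functions and $a_k\in\cD$. Add the corresponding
identities \eqref{eq:key}, and apply \eqref{eq:fisher} to
$\psi_i=W(t,m^n,i/n)$, for which $\delta\psi=p\cdot\psi$. Since
$n^{-1}\|\psi\|^2=\int\!\int_0^1W^2\,dx\,dQ_n+O(1/n)$, we find in the limit
\[
  \Big|\int\sum_kF_k\,\Gamma_{a_k}\,dQ\Big|\le C\,\|W\|_{L^2(Q\otimes dx)} .
\]
The constant does not depend on the $F_k$ and $a_k$. Thus the integral on the
left is a well defined and bounded linear functional of $W$. By the Riesz
theorem there is $v\in L^2(Q\otimes dx)$, of norm at most $C$, such that
\[
  \int F\,\Gamma_a\,dQ=\int F\,\Big(\int_0^1v\,A_a\,dx\Big)\,dQ
\]
for all $F$ and $a$. The cylinder functions form an algebra that contains the
constants and generates the Borel $\sigma$-field. Therefore, for each
$a\in\cD$, we have $\Gamma_a=\int_0^1vA_a\,dx$ almost everywhere with respect
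to $Q$.

\smallskip
\emph{Step 3: the Gibbs property.}
Define
\[
  \sigma(x)=\bar\tau(t)-\int_x^1v(t,m,y)\,dy .
\]
By Fubini's theorem $\int_0^1vA_a\,dx=\la m,(\bar\tau(t)-\sigma)a\ra$. So the
conclusion of Step 2 reads
\[
  \big\la m,\ (\sigma-V')\,a+\beta^{-1}\partial_ra\big\ra=0
  \qquad Q\text{-a.e.}
\]
Apply this to $a=x^jb(r)$, where $j=0,1,\dots$ and $b$ runs over a countable
$\cC^1$-dense subset of each space $\cC_c^\infty((-k,k))$. It follows that for
$Q$-almost every $(t,m)$ and almost every $x$,
\[
  \int(b'-U'b)\,dm_x=0\quad\text{for all }b\in\cC_c^\infty(\bR),
  \qquad U(r)=\beta(x)\big(V(r)-\sigma(x)r\big).
\]
Replacing $b$ by $e^Ub$, we see that the distribution $e^Um_x$ has derivative
zero. Hence $m_x=\mu_{\sigma(x),\beta(x)}$. Taking means gives
$\rho_m=\mathfrak r(\sigma,\beta)$, that is, $\sigma_m=\sigma$. The remaining
statements follow from $\sigma(1)=\bar\tau(t)$ and $\sigma'=v$.
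\end{proof}

\section{Convergence of the strain}
\label{sec:conv}

We begin with a remark on test functions. For each $\ve>0$ there is $c_\ve$
with $|r|\le\ve V(r)+c_\ve$. So \eqref{eq:energy} gives, for bounded
measurable $G$,
\begin{equation}\label{eq:ui}
  \bE\,|\la m_t^n,Gr\ra|\le C\ve\|G\|_\infty+c_\ve\|G\|_{L^1}.
\end{equation}
For continuous $G$ we may therefore replace $\frac1n\sum_iG(i/n)r_i(t)$ by
$\la m_t^n,Gr\ra$ in \eqref{eq:init} and \eqref{eq:main}. Furthermore, given
$\rho\in L^1(0,1)$, the class of those $G$ for which
$\bE|\la m_t^n,Gr\ra-\int G\rho|\to0$ is closed under bounded almost
everywhere convergence. In particular \eqref{eq:init} holds for all
$G\in\cC([0,1])$.

The chain satisfies an approximate form of \eqref{eq:weak}.

\begin{lem}\label{lem:weak}
Let $G$ be smooth, with $G(1)=G'(0)=0$. Then
\[
  \la m_t^n,Gr\ra=\int_0^1Gr_0\,dx
  +\frac1\gamma\int_0^t\big[\la m_s^n,G''V'\ra-G'(1)\bar\tau(s)\big]\,ds
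  +R_n(t),
\]
where $\sup_{t\le T}\bE|R_n(t)|\to0$.
\end{lem}

\begin{proof}
Let $J=-n^{-2}\sum_iG'(i/n)(\gamma q_i+p_i)$. By \eqref{eq:sde},
\[
  d(\gamma q_i+p_i)=n^2\big(V'(r_{i+1})-V'(r_i)\big)\,dt
  +n\sqrt{2\gamma\beta_i^{-1}}\,dw_i .
\]
Summing by parts and using $G'(0)=0$, we find that the drift of $J$ is exactly
$\la m_t^n,G''V'\ra-G'(1)\bar\tau(t)$. Its martingale part has variance
$O(1/n)$. Since $G(1)=0$, we have $-\frac1n\sum_{i\ge j}G'(i/n)=G(j/n)+O(1/n)$.
Hence $\bE|J(t)-\gamma\la m_t^n,Gr\ra|=O(1/n)$ by \eqref{eq:energy}. It remains
to apply \eqref{eq:init}.
\end{proof}

We shall use the test functions
\[
  G_k(x)=\sqrt2\,\lambda_k^{-1}\cos(\lambda_kx),\qquad
  \lambda_k=(k-\tfrac12)\pi,\quad k\ge1 .
\]
They satisfy $G_k(1)=G_k'(0)=0$, and their derivatives form an orthonormal
basis of $L^2(0,1)$. Their span consists of the odd polynomials in
$\cos(\pi x/2)$, so it is uniformly dense among the continuous functions that
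vanish at $1$. For two sequences $X=(X_k)$, $Y=(Y_k)$ and $L\ge1$, put
\[
  \Phi_L(X)=\Big(1+\sum_{k\le L}X_k^2\Big)^{1/2},\qquad
  B_L(X,Y)=\nabla\Phi_L(X)\cdot Y=\frac{\sum_{k\le L}X_kY_k}{\Phi_L(X)} .
\]
The next lemma expresses the monotonicity of \eqref{eq:hydro} in $H^{-1}$.
Because of the square root in $\Phi_L$, no second moment of the strain will be
needed.

\begin{lem}\label{lem:mono}
Let $\rho,\tilde\rho\in L^1(0,1)$ be such that $\sigma=\bm\tau(\rho,\beta)$ and
$\tilde\sigma=\bm\tau(\tilde\rho,\beta)$ belong to $H^1(0,1)$ and agree at
$x=1$. Set
\[
  X_k=\int_0^1G_k\,(\rho-\tilde\rho)\,dx,\qquad
  Y_k=\int_0^1G_k''\,(\sigma-\tilde\sigma)\,dx .
\]
Then $|B_L(X,Y)|\le\|\sigma'-\tilde\sigma'\|_{L^2}$, and
$\lim_{L\to\infty}B_L(X,Y)\le0$.
\end{lem}

\begin{proof}
Let $D(x)=\int_0^x(\rho-\tilde\rho)$. After an integration by parts, $X_k$ and
$Y_k$ are the coefficients of $D$ and of $\sigma'-\tilde\sigma'$ in the basis
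$(-G_k')$. The first claim is then the Schwarz inequality. By Parseval's
identity $\Phi_L(X)$ has a finite limit, and
\[
  \sum_{k\ge1}X_kY_k=\int_0^1D\,(\sigma'-\tilde\sigma')\,dx
  =-\int_0^1(\rho-\tilde\rho)(\sigma-\tilde\sigma)\,dx\le0,
\]
because $\bm\tau(\cdot,\beta)$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness is proved in Appendix A. We show that the strain has a
deterministic limit, and then that this limit is a solution.

\smallskip
\emph{Step 1: two independent chains.}
Take independent chains of sizes $n$ and $n'$, with empirical measures $m_t^n$
and $\tilde m_t^{n'}$. On $\cM\times\cM$ define the continuous functions
\[
  X_k=\la m-\tilde m,G_kr\ra,\qquad Y_k=\la m-\tilde m,G_k''V'\ra,
\]
and write $X_k(t)$, $Y_k(t)$ for their values at $(m_t^n,\tilde m_t^{n'})$. We
claim that
\begin{equation}\label{eq:cauchy}
  \lim_{n,n'\to\infty}\bE|X_k(t)|=0\qquad\text{for all }k\ge1,\ t\le T .
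\end{equation}

Let $\hat X(t)=\gamma^{-1}\int_0^tY(s)\,ds$. The chain rule gives
\[
  \Phi_L(\hat X(t))-1=\frac1\gamma\int_0^tB_L(\hat X(s),Y(s))\,ds .
\]
By Lemma \ref{lem:weak}, $\sup_s\bE|X_k(s)-\hat X_k(s)|\to0$, and by
\eqref{eq:energy}, $\bE\,Y_k(s)^2=O(1)$. Since $\nabla\Phi_L$ is bounded and
Lipschitz, $\nabla\Phi_L(X(s))-\nabla\Phi_L(\hat X(s))$ tends to zero in mean
square, uniformly in $s$. Thus, for fixed $L$,
\begin{equation}\label{eq:phi}
  \bE\,\Phi_L(X(t))-1=\frac1\gamma\int_0^t\bE\,B_L(X(s),Y(s))\,ds+o(1).
\end{equation}

The distributions of $(s,m_s^n,\tilde m_s^{n'})$ under $ds\otimes\mathbb P$
are tight. It is therefore enough to prove \eqref{eq:cauchy} along sequences
$n,n'\to\infty$ on which they converge, say to $\Lambda$. The function $B_L$ is
continuous, its second moment is bounded uniformly in $n,n'$, and $\Lambda$
does not charge $\{s=t\}$. So we can pass to the limit in \eqref{eq:phi}. For
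$L\ge k$ this gives
\[
  \limsup\,\bE\Big[\sqrt{1+X_k(t)^2}-1\Big]
  \le\frac1\gamma\int_{\{s\le t\}}B_L(X,Y)\,d\Lambda .
\]
The marginals of $\Lambda$ in $(s,m)$ and in $(s,\tilde m)$ are limit points of
$Q_n$. By Proposition \ref{prop:le} and \eqref{eq:force}, Lemma \ref{lem:mono}
applies $\Lambda$-almost everywhere to $\rho_m$ and $\rho_{\tilde m}$, with the
same $X$ and $Y$. Moreover $\|\sigma_m'-\sigma_{\tilde m}'\|_{L^2}$ is
$\Lambda$-integrable. By dominated convergence, the right hand side has a
non-positive limit as $L\to\infty$. Now \eqref{eq:cauchy} follows from Jensen's
inequality.

\smallskip
\emph{Step 2: the limit profile.}
Fix $t$. By \eqref{eq:energy} the mean measures $\bE\,\tilde m_t^{n'}$ lie in a
compact subset of $\cM$. Let $\bar m$ be one of their limit points, and define
$r(\cdot,t)=\rho_{\bar m}\in L^1(0,1)$. By independence,
\[
  \bE\,\big|\la m_t^n,G_kr\ra-\la\bE\,\tilde m_t^{n'},G_kr\ra\big|
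  \le\bE|X_k(t)| .
\]
Let $n'\to\infty$ along the subsequence that defines $\bar m$, and then let
$n\to\infty$. By \eqref{eq:cauchy} we obtain \eqref{eq:main} for $G=G_k$. The
remark following \eqref{eq:ui} extends it to all $G\in\cC([0,1])$. In
particular $r(\cdot,t)$ depends neither on the choice of $\bar m$ nor on $T$.

Taking expectations in Lemma \ref{lem:weak} and using \eqref{eq:energy}, we
see that the functions $c_k(t)=\int_0^1G_k(x)\,r(x,t)\,dx$ are Lipschitz. As
the $G_k$ separate the points of $L^1(0,1)$, the map $t\mapsto r(\cdot,t)$ is
Borel, and we may take $r$ jointly measurable.

\smallskip
\emph{Step 3: the equation.}
Let $Q$ be a limit point of $Q_n$. By Step 2, the bounded continuous function
$\min\{1,|\la m,G_kr\ra-c_k(t)|\}$ has $Q$-integral zero for every $k$. Hence
$\rho_m=r(\cdot,t)$ and $\sigma_m=\bm\tau(r(\cdot,t),\beta)$ for $Q$-almost
every $(t,m)$. The time marginal of $Q$ is the Lebesgue measure. So
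Proposition \ref{prop:le} shows that $\bm\tau(r,\beta)\in L^2(0,T;H^1(0,1))$,
which contains \eqref{eq:reg}. By \eqref{eq:le}, \eqref{eq:force} and the
second moment bound on $V'$ in \eqref{eq:energy}, we have, along the
subsequence that defines $Q$,
\[
  \int_0^t\bE\la m_s^n,G''V'\ra\,ds\longrightarrow
  \int_0^t\!\!\int_0^1G''(x)\,\bm\tau(r(x,s),\beta(x))\,dx\,ds .
\]
The expectation of the identity in Lemma \ref{lem:weak} therefore converges to
\eqref{eq:weak}.
\end{proof}

\begin{rem}
Step 3 identifies the limit of $Q_n$. It thus also proves local equilibrium,
in time average, for continuous functions of one distance $r_i$ with at most
linear growth. The fixed-time statement for general local functions, given as
Corollary 2.2 in \cite{LO}, is not needed for the theorem, and we do not
consider it here.
\end{rem}

\section{Appendix A: Uniqueness of weak solutions}
\label{sec:uniq}

\begin{prop}
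At most one weak solution of \eqref{eq:hydro} satisfies \eqref{eq:reg}.
\end{prop}

\begin{proof}
Let $r$ be such a solution and $\sigma=\bm\tau(r,\beta)$. For almost every $s$,
$\sigma(\cdot,s)\in H^1(0,1)$, and the bracket in \eqref{eq:weak} equals
\[
  G'(1)\big(\sigma(1,s)-\bar\tau(s)\big)-\int_0^1G'\,\partial_x\sigma\,dx .
\]
Take $G=(x^j-1)/j$ and let $j\to\infty$. Then $G'(1)=1$, while $G\to0$
uniformly and $G'\to0$ in $L^2$. We get
$\int_0^t(\sigma(1,s)-\bar\tau(s))\,ds=0$ for all $t$, so that
$\sigma(1,s)=\bar\tau(s)$ for almost every $s$.

If $\tilde r$ is a second solution, Lemma \ref{lem:mono} therefore applies to
$r(\cdot,s)$ and $\tilde r(\cdot,s)$ for almost every $s$. In its notation,
\eqref{eq:weak} says that $X(t)=\gamma^{-1}\int_0^tY(s)\,ds$. Hence, for
$L\ge k$,
\[
  \sqrt{1+X_k(t)^2}-1\le\Phi_L(X(t))-1
  =\frac1\gamma\int_0^tB_L(X(s),Y(s))\,ds .
\]
By dominated convergence the right hand side has a non-positive limit as
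$L\to\infty$. So all the $X_k(t)$ vanish, and $r(\cdot,t)=\tilde r(\cdot,t)$.
\end{proof}

\section{Appendix B: Proof of the entropy balance}
\label{sec:balance}

When $z_t$ has a smooth and rapidly decaying density $g_t$, inequality
\eqref{eq:balance} comes from the familiar identity
\[
  -\frac d{dt}\int g_t\log g_t\,dz
  =\gamma n^2\sum_i\Big(\beta_i^{-1}\int\frac{(\partial_{p_i}g_t)^2}{g_t}\,dz-1\Big)
\]
by completing a square. The proof below requires no regularity of $g_t$. It
combines a change of measure on paths with Jensen's inequality, as is done in
the study of fluctuation relations \cite{LS}.

\begin{lem}
Fix $n$. Let $u:[0,T]\times\bR^{2n}\to\bR^n$ be continuous together with its
first derivatives in $z$. Suppose that $\partial_pu$ and $|u|^2/(1+\cH)$ are
bounded. Then \eqref{eq:balance} holds for every positive probability density
$g$ such that $\bE|\log g(z_t)|<\infty$.
\end{lem}

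\begin{proof}
Add the drift $2\gamma n^2u_i$ to the equation for $p_i$ in \eqref{eq:sde}, and
call $\tilde z_s(y)$ the solution that starts at $y$. The new drift is $\cC^1$
in $z$ and grows at most linearly, and the noise is additive. For each
realization of the noise, $y\mapsto\tilde z_t(y)$ is therefore a $\cC^1$
diffeomorphism of $\bR^{2n}$. By Liouville's formula its Jacobian is
$e^{S(\tilde z(y))}$, where for a path $\zeta$ we put
\[
  S(\zeta)=\gamma n^2\int_0^t\sum_i
  \big(2\partial_{p_i}u_i(s,\zeta_s)-1\big)\,ds .
\]
Consequently
\begin{equation}\label{eq:liouville}
  \int g(\tilde z_t(y))\,e^{S(\tilde z(y))}\,dy=1 .
\end{equation}

Now let $z$ solve \eqref{eq:sde}, and set
\[
  \theta_i(s)=n\sqrt{2\gamma\beta_i}\;u_i(s,z_s),\qquad
  N=\int_0^t\theta\cdot dw-\frac12\int_0^t|\theta|^2\,ds .
\]
For a fixed starting point $y$, Gronwall's lemma gives
$|\theta(s)|\le c\,(1+\sup_{s'\le s}|w(s')|)$. Under this condition
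$\bE_ye^N=1$, and $w-\int_0^\cdot\theta\,ds$ is a Wiener process on $[0,t]$
for the measure $e^Nd\mathbb P_y$ (the theorems of Bene\v s and Girsanov,
\cite[Corollary 3.5.16 and Theorem 3.5.1]{KS}). So under this measure $z$ has
the law of $\tilde z(y)$, and the expectation of \eqref{eq:liouville} reads
$\int\bE_y[g(z_t)e^{S(z)+N}]\,dy=1$. Restricting the integral to $\{g_0>0\}$,
we get
\[
  \bE\Big[\frac{g(z_t)}{g_0(z_0)}\,e^{S(z)+N}\Big]\le1 .
\]
We saw at the start of the proof of Proposition \ref{prop:entropy} that
$\bE\cH(z_s)$ is bounded on $[0,T]$. Together with \eqref{eq:H0}, this shows
that $\log g_0(z_0)$ is integrable. It also gives
$\bE N=-\gamma n^2\int_0^t\bE\sum_i\beta_iu_i^2\,ds$. Jensen's inequality now
yields \eqref{eq:balance}.
\end{proof}

\end{document}
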